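\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cI}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\dv}{\mathrm{div}}
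\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Differentials on adic spaces without log smoothness]{Logarithmic differentials on adic spaces without log smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a log smooth pair $(Y,\bar Y)$ over a perfect field, H\"ubner identified the global sections of $\Omega^{n,+}$ on $\Spa(Y,\bar Y)$ with logarithmic differentials. We allow $\bar Y$ to have arbitrary singularities and the base field to carry a valuation of rank one. We show that a form on $Y$ is logarithmic along all divisors over $\bar Y$ if and only if its real K\"ahler seminorm is everywhere at most one. This determines $\Omega^{n,+}$ up to an error killed by the radical of the boundary ideal. In characteristic $p$ we prove the exact comparison for every normal pair whose reflexive Cartier operator is surjective. Neither resolution of singularities nor local uniformization is used.
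\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be a smooth open subscheme of a variety $\bar Y$ over a perfect field $k$. On the discretely ringed adic space $\cY=\Spa(Y,\bar Y)$, H\"ubner \cite{Hub} constructed a sheaf $\Omega^{n,+}\subseteq\Omega^n$ of forms that are bounded by one for the K\"ahler seminorm. Her main result (\cite{Hub}, Theorem~8.12) is an isomorphism
\begin{equation}\label{hubner}
 \Omega^{n,+}(\cY)\cong\Omega^{n,\log}(Y,\bar Y)\qquad\text{for $(Y,\bar Y)$ log smooth.}
\end{equation}
The left hand side makes sense for any $\bar Y$, whereas log smooth compactifications are not known to exist in positive characteristic. For general $\bar Y$ the natural replacement of the right hand side is the module $\Omega^{n,\dv}(Y,\bar Y)$ of $n$-forms on $Y$ that are logarithmic along all divisors on all normal modifications of $\bar Y$. It contains $\Omega^{n,+}(\cY)$. To compare the two one has to bound a form at an arbitrary valuation, knowing only its behaviour along divisors, and without having a smooth model at that valuation.

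In this article we obtain such a bound. We work over a valued field $(k,k^+)$ of rank at most one that belongs to one of the three classes of \cite{Hub}, \S~4: it has residue characteristic zero, or is algebraically closed, or is perfect and trivially valued. Let $\bar Y$ be an integral separated $k^+$-scheme of finite type and $Y$ a smooth nonempty open subscheme of $\bar Y_k$. Choose an ideal sheaf $\fa$ of finite type with zero set $\bar Y\setminus Y$ and let $\cI\subseteq\cO^+_\cY$ be the radical of $\fa\cO^+_\cY$. At a point $x\in\cY$ of rank at most one we write $\|\cdot\|_x$ for the real valued K\"ahler seminorm of \cite{Tem16}. Our first result is the following (see Theorem~\ref{main}).

\begin{theorem}\label{introA}
Let $\omega\in\Omega^n(Y)$.
\begin{enumerate}
\item The form $\omega$ lies in $\Omega^{n,\dv}(Y,\bar Y)$ if and only if $\|\omega\|_x\le1$ for all $x\in\cY$ of rank at most one.
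\item If these conditions hold, then $\cI\omega\subseteq\Omega^{n,+}$.
\item The form $\omega$ is a section of $\cI\Omega^{n,+}$ if and only if there is $s>0$ with $\|\omega\|_w\le|\fa|_w^s$ for all divisorial points $w\in\cY$.
\end{enumerate}
\end{theorem}

So for the unit ball of the real seminorm, and for the sheaf $\cI\Omega^{n,+}$, the comparison with divisors is exact and needs no hypothesis on the singularities of $\bar Y$. For $\Omega^{n,+}$ itself it holds up to $\cI$-torsion. For instance, if $k=\mathbb C_p$ and $Y=\bar Y_k$, then $\Omega^{n,+}(\cY)\to\Omega^{n,\dv}(Y,\bar Y)$ is an almost isomorphism in the sense of \cite{GR03}. If $k=k^+$ and $\bar Y$ is proper, a single normal modification computes $\Omega^{n,\dv}(Y,\bar Y)$ (Lemma~\ref{models}).

Our second result removes the error term for a class of pairs that includes the log smooth ones (see Theorem~\ref{exact}).

\begin{theorem}\label{introB}
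Let $k=k^+$ be perfect of characteristic $p>0$, let $\bar Y$ be normal, and let $D$ be the divisorial part of $\bar Y\setminus Y$. If the Cartier operator from the closed forms in the reflexive sheaf $\Omega^{[n]}_{\bar Y}(\log D)$ to $\Omega^{[n]}_{\bar Y}(\log D)$ is surjective, then
\[
 \Omega^{n,+}(\cY)=\Omega^{n,\dv}(Y,\bar Y)=H^0\bigl(\bar Y,\Omega^{[n]}_{\bar Y}(\log D)\bigr).
\]
This applies in all degrees to log smooth pairs and to locally $F$-liftable pairs, and for $n=1$, $D=0$ to strongly $F$-regular varieties.
\end{theorem}

We do not prove that $\Omega^{n,+}(\cY)=\Omega^{n,\dv}(Y,\bar Y)$ for every pair. Remark~\ref{gap} explains where our argument stops.

Let us indicate the closest earlier work. In residue characteristic zero, Temkin \cite{Tem16} showed that the K\"ahler seminorm of a pluricanonical form is maximal on a piecewise linear subspace. Jonsson and Musta\c t\u a \cite{JM12} use resolutions to extend log discrepancies from divisors to all real valuations, and Canton \cite{Can20} gave a resolution free definition in characteristic $p$. The problem of testing regular differentials on discrete valuation rings instead of arbitrary ones is discussed in \cite{HKK17}. The new case of Theorem~\ref{introA} is that of positive residue characteristic and arbitrary dimension. The second equality in Theorem~\ref{introB} is Kawakami's extension theorem (\cite{Kaw}, Theorem~A). His hypothesis has been studied for $F$-singularities in \cite{Kaw}, \cite{KS} and \cite{DF26}. The extension theorems of these papers concern divisors. We pass from divisors to all valuations, as is required for a statement about $\Omega^{n,+}$. The Cartier operator on $\Omega^{n,+}$ is also studied in \cite{Kou}.

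After some preparations in Section~\ref{sec:fields}, we show in Section~\ref{sec:discs} that bounded derivations of a valued field integrate to an open unit polydisc. This rests on the theorems of Gabber and Ramero about the cotangent complex of a valuation ring. In Section~\ref{sec:approx} we truncate the polydisc and specialize its coefficients, so that its Gauss point becomes divisorial. Section~\ref{sec:cartier} treats the Cartier operator on a valuation ring and is independent of Sections~\ref{sec:discs} and~\ref{sec:approx}. The two theorems are deduced in Section~\ref{sec:pairs}.

\section{Logarithmic differentials on valued fields}\label{sec:fields}

We fix $(k,k^+)$ as in the introduction and an integer $n\ge1$. The field $k$ is perfect, so $(k,k)$ is an admissible base as well. Unless indicated otherwise, differentials are taken over $k$. Valuation rings of extensions of $k$ are required to contain $k^+$. A \emph{real valuation} is a possibly trivial nonarchimedean absolute value.

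For a field $K\supseteq k$ with valuation ring $V$, let $\Lambda^n_V\subseteq\Omega^n_K$ be the $V$-submodule generated by the \emph{symbols} $\dlog f_1\wedge\dots\wedge\dlog f_n$ with $f_i\in K^\times$. It consists of the finite sums of forms $f_0\,df_1\wedge\dots\wedge df_n$ with $f_0f_1\cdots f_n\in V$. By \cite{Hub}, Corollary~4.2, it is the module denoted there by $\Omega^{n,\log}_{(K,V)}$.

\begin{lemma}\label{tame}
For a tame algebraic extension $(L,W)$ of $(K,V)$ we have $\Lambda^n_W=W\Lambda^n_V$ and $\Lambda^n_W\cap\Omega^n_K=\Lambda^n_V$.
\end{lemma}

\begin{proof}
The first equality holds because the relative logarithmic differentials vanish (\cite{Hub}, Proposition~3.2). The second follows, since $W$ is faithfully flat over $V$ and $\Omega^n_L=W\otimes_V\Omega^n_K$.
\end{proof}

If $V$ comes from a real valuation, the \emph{K\"ahler seminorm} of $\omega\in\Omega^n_K$ is
\[
 \|\omega\|=\inf\max_j|f_{j0}f_{j1}\cdots f_{jn}|\in\mathbb R_{\ge0}.
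\]
Here the infimum runs over the finite presentations $\omega=\sum_jf_{j0}\,df_{j1}\wedge\dots\wedge df_{jn}$. This seminorm is submultiplicative for the wedge product. A form in $\Lambda^n_V$ has seminorm at most one. The converse can fail when the infimum is not attained.

We say that a derivation $\delta$ of $K$ with values in a real valued extension is \emph{bounded by $\nu$} if $|\delta f|\le\nu|f|$ for all $f$. If $\delta_i$ is bounded by $\nu_i$ for $i=1,\dots,n$, then
\begin{equation}\label{pairing}
 |\omega(\delta_1,\dots,\delta_n)|\le\nu_1\cdots\nu_n\|\omega\|.
\end{equation}

\begin{definition}
Let $K/k$ be finitely generated of transcendence degree $d$. A nontrivial real valuation of $K$ with valuation ring $W$ is \emph{divisorial} if either $k\subseteq W$ and its residue field has transcendence degree $d-1$ over $k$, or $k\not\subseteq W$ and its residue field has transcendence degree $d$ over that of $k^+$.
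\end{definition}

\begin{lemma}\label{free}
If $W$ is divisorial, $\Lambda^n_W$ is finite free. In particular, $\omega\in\Lambda^n_W$ if and only if $\|\omega\|\le1$.
\end{lemma}

\begin{proof}
If $k\subseteq W$, then $W$ is the local ring of a prime divisor on a normal model, and $\Lambda^n_W$ is the usual module of forms with a logarithmic pole along it. Otherwise, choose units $u_1,\dots,u_d$ whose residues form a separating transcendence basis. The induced valuation on $k(u)$ is the Gauss valuation, whose module $\Lambda^1$ has the basis $du_1,\dots,du_d$. The extension $K/k(u)$ is tame. In residue characteristic zero this is automatic. For algebraically closed $k$ it is even unramified, because $k(u)$ is defectless (\cite{Kuh10}, Theorem~1.1). Now apply Lemma~\ref{tame}.
\end{proof}

We will need an algebraically closed field of constants with a nontrivial valuation. If $k\ne k^+$, let $k_1$ be an algebraic closure of $k$. If $k=k^+$, let $k_1$ be an algebraic closure of $k(\varpi)$, where $\varpi$ is a variable with $0<|\varpi|<1$.

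\begin{lemma}\label{derivations}
Let $K/k$ be finitely generated with a nontrivial real valuation, which is nontrivial on $k$ if $k\neq k^+$. Let $\omega\in\Omega^n_K$ and $0<c<\|\omega\|$. Then there are a real valued extension $L$ of $K$ containing $k_1$ and $k_1$-derivations $\delta_1,\dots,\delta_n$ of $L$, bounded by numbers $\nu_i>0$, such that
\[
 |\omega(\delta_1,\dots,\delta_n)|>c\,\nu_1\cdots\nu_n.
\]
\end{lemma}

\begin{proof}
Choose $\rho<1$ with $\rho^n\|\omega\|>c$. The separated completion of $\Omega^1_K$ is a finite dimensional normed $\hat K$-vector space. It therefore has a basis $\alpha_1,\dots,\alpha_r$ with
\[
 \Bigl\|\sum_i a_i\alpha_i\Bigr\|\ge\rho\max_i|a_i|\,\|\alpha_i\|\qquad(a_i\in\hat K),
\]
see \cite{BGR}, \S~2.6. After a small perturbation the $\alpha_i$ come from $\Omega^1_K$. Their $K$-span is dense in $\Omega^1_K$, so we can write
\[
 \omega=\sum_Ia_I\alpha_I+\omega',\qquad a_I\in K,\quad\|\omega'\|<c,
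\]
where the $\alpha_I$ are the $n$-fold wedge products. After renumbering, $I=\{1,\dots,n\}$ satisfies $|a_I|\prod_{i\in I}\|\alpha_i\|\ge\|\omega\|$. Let $\delta_i(f)\in\hat K$ be the coefficient of $\alpha_i$ in $df$. This derivation is bounded by $\nu_i=(\rho\|\alpha_i\|)^{-1}$. By \eqref{pairing},
\[
 |a_I|\ge\rho^n\|\omega\|\,\nu_1\cdots\nu_n>c\,\nu_1\cdots\nu_n>|\omega'(\delta_1,\dots,\delta_n)|.
\]
As $\omega(\delta_1,\dots,\delta_n)=a_I+\omega'(\delta_1,\dots,\delta_n)$, the required inequality holds.

It remains to extend the $\delta_i$ without changing the bounds. They extend to $\hat K$ by continuity, and then uniquely to its maximal tame extension $L_0$. Being bounded by $\nu_i$ means having absolute value at most $\nu_i$ on $\Lambda^1$. So the bounds persist by Lemma~\ref{tame}. In each of our three cases $L_0$ contains an algebraic closure $\bar k$ of $k$, and the $\delta_i$ vanish on it. If $k\ne k^+$, we take $L=L_0$.

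If $k=k^+$, consider $L_0\otimes_{\bar k}k_1$ with the tensor product norm. Every finite dimensional subspace of $k_1$ has an orthogonal basis $(b_j)$ over the trivially valued field $\bar k$, and the norm of $\sum f_j\otimes b_j$ is $\max|f_j||b_j|$. Hence the associated graded ring is $\operatorname{gr}L_0\otimes_{\bar k}\operatorname{gr}k_1$. This is a domain because $\bar k$ is algebraically closed, so the norm is multiplicative. Let $L$ be the fraction field. The derivation $\delta_i\otimes1$ is bounded by $\nu_i$, and so is its extension to $L$.
\end{proof}

\section{Polydiscs through a valuation}\label{sec:discs}

We write $T=(T_1,\dots,T_n)$ and denote the valuation ring of a valued field $L$ by $L^+$.

\begin{proposition}\label{integrate}
Let $k_1\subseteq L\subseteq L'$ be real valued fields with $L'$ spherically complete, and let $\delta_1,\dots,\delta_n\colon L\to L'$ be $k_1$-derivations bounded by one. Then there is a homomorphism of $k_1^+$-algebras $\Phi\colon L^+\to L'^+[[T]]$ with
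\[
 \Phi(f)\equiv f+\sum_i\delta_i(f)T_i\mod (T)^2.
\]
\end{proposition}

\begin{proof}
Since $k_1$ is algebraically closed, the cotangent complex of $L^+/k_1^+$ is concentrated in degree zero, and $\Omega_{L^+/k_1^+}$ is torsion free, hence flat (\cite{GR03}, Theorems~6.5.8 and~6.5.20). Put $\Omega'=\Omega_{L^+/k_1^+}\otimes_{L^+}L'^+$. We claim that
\[
 \Ext^1_{L^+}(\mathbb L_{L^+/k_1^+},L'^+)=\Ext^1_{L'^+}(\Omega',L'^+)=0.
\]
Let $0\to L'^+e\to P\to\Omega'\to0$ be an extension. As $\Omega'$ is torsion free, $P$ embeds into $P\otimes L'$ and $P\cap L'e=L'^+e$. So the seminorm $N(z)=\inf\{|a|:z\in aP\}$ on $P\otimes L'$ satisfies $N(e)=1$. By the Hahn--Banach theorem over spherically complete fields \cite{Ing52}, there is a linear form $\ell$ with $\ell(e)=1$ and $|\ell|\le N$. It maps $P$ to $L'^+$ and splits the extension.

The formula in the statement defines a homomorphism to $L'^+[T]/(T)^2$. The obstruction to lifting a homomorphism from $L'^+[T]/(T)^j$ to $L'^+[T]/(T)^{j+1}$ lies in
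\[
 \Ext^1_{L^+}\bigl(\mathbb L_{L^+/k_1^+},(T)^j/(T)^{j+1}\bigr)
\]
(\cite{Ill71}, III, \S~2.2). This is a finite sum of copies of the group just computed. We lift successively and pass to the limit.
\end{proof}

\begin{corollary}\label{disc}
Let $K$, $\omega$ and $c$ be as in Lemma~\ref{derivations}. There are a complete real valued field $L'\supseteq k_1$ and a $k$-algebra homomorphism $\Psi\colon K\to L'\langle T\rangle$ that is isometric for the Gauss norm and satisfies
\[
 \Psi^*\omega=h\,dT_1\wedge\dots\wedge dT_n\qquad\text{with }|h|>c.
\]
\end{corollary}

\begin{proof}
Take $L$ and $\delta_i$ from Lemma~\ref{derivations} and embed $L$ into a spherically complete field $L'$ with value group $\mathbb R_{>0}$. After multiplication by constants from $L'$, the $\delta_i$ are bounded by one and $|\omega(\delta_1,\dots,\delta_n)|>c$. Choose $\lambda\in L'$ with $|\lambda|<1$ and $|\lambda^n\omega(\delta_1,\dots,\delta_n)|>c$. We compose the map $\Phi$ of Proposition~\ref{integrate} with the substitution $T\mapsto\lambda T$ and tensor with $k_1$. Since $L=L^+\otimes_{k_1^+}k_1$, we obtain $\Psi\colon L\to L'\langle T\rangle$. For $f\ne0$ the series $\Psi(f)$ is a unit of the Tate algebra, so its norm is that of its constant term $f$. Finally, $h(0)=\lambda^n\omega(\delta_1,\dots,\delta_n)$.
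\end{proof}

\section{Approximation by divisorial valuations}\label{sec:approx}

We use Robinson's theorem \cite{Rob56} that a nontrivially valued algebraically closed field is existentially closed in each of its valued extensions. Approximating valuations in this way goes back to Kuhlmann and Prestel \cite{KP84}. A lower bound for a K\"ahler seminorm involves all presentations of a form, so it cannot be transferred directly. Corollary~\ref{disc} allows us to replace it with finitely many inequalities.

\begin{proposition}\label{approx}
Let $Y$ be a smooth $k$-variety, $y\in Y$, and $|\cdot|$ a real valuation of $k(y)$. Suppose that $\omega\in\Omega^n_{Y,y}$, $g\in\cO_{Y,y}^\times$, $f_1,\dots,f_r\in\cO_{Y,y}$ and $m\ge1$ satisfy
\[
 |f_j(y)|\le1\quad(1\le j\le r),\qquad\|\omega(y)\|^m>|g(y)|,
\]
where $\omega(y)$ is the image of $\omega$ in $\Omega^n_{k(y)}$. Then there is a divisorial valuation $w$ of $k(Y)$ that agrees with $|\cdot|$ on $k$ and satisfies
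\[
 |f_j|_w\le1\quad(1\le j\le r),\qquad\|\omega\|_w^m>|g|_w.
\]
\end{proposition}

\begin{proof}
The strict inequality forces $|\cdot|$ to be nontrivial. If it is trivial on $k$, we replace $k^+$ with $k$. Let $d=\dim Y$. After shrinking $Y$ around $y$ we have a standard \'etale presentation
\[
 Y=\Spec k[t_1,\dots,t_d,z,1/H]/(G),
\]
where $\partial G/\partial z$ divides $H$. We may also assume that $g$, the $f_j$ and the coefficients of $\omega=\sum a_I\,dt_I$ are regular on $Y$. We lift these functions to $k[t,z,1/H]$. For a tuple $(P,Q)=(P_1,\dots,P_d,Q)$ of functions of $T$ and possibly further variables, put
\[
 h(P,Q)=\sum_Ia_I(P,Q)\det(\partial P_i/\partial T_j)_{i\in I,\,1\le j\le n}.
\]
All polynomial rings below carry the Gauss norm.

\emph{Step 1: constants.} Apply Corollary~\ref{disc} to $K=k(y)$ and $c=|g(y)|^{1/m}$. The images $(P^0,Q^0)$ of $(t,z)$ in $L'\langle T\rangle$ satisfy $G=0$, $H\ne0$, $|f_j|\le1$ and $|h|^m>|g|>0$. Choose $B,\varepsilon\in|k_1^\times|$ with $B\ge1>\varepsilon$ such that
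\[
 |P^0_i|,\ |Q^0|,\ |H(P^0,Q^0)|^{-1}\le B,\qquad|g(P^0,Q^0)|>\varepsilon,\qquad|h(P^0,Q^0)|>\varepsilon B^n.
\]
By Newton's lemma there is $\eta\in|k_1^\times|$ with the following property.
\begin{itemize}
\item[($*$)] Let $(P,Q)$ be a point with values in a complete real valued extension of $k_1$ such that $|P_i|$, $|Q|$ and $|H(P,Q)|^{-1}$ are at most $B$ and $|G(P,Q)|<\eta$. Then there is a point $(P,Q')$ of $Y$ over the same field at which each of $g$, $f_j$, $a_I$ differs from its value at $(P,Q)$ by less than $\varepsilon$.
\end{itemize}
Indeed, on the region defined by $B$ the function $|\partial G/\partial z|$ is bounded below, and the finitely many functions in question are uniformly continuous, with constants independent of the field.

\emph{Step 2: truncation.} Let $S=(S_1,\dots,S_d)$ be new variables. Consider tuples of the shape
\[
 P_i=P_i'(T)+bS_i,\qquad Q=Q(T),
\]
with polynomials $P_i',Q$ and a constant $b\ne0$, subject to
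\begin{equation}\label{conditions}
\begin{gathered}
 |P_i|,\ |Q|,\ |H(P,Q)|^{-1}\le B,\qquad|G(P,Q)|<\eta,\qquad|f_j(P,Q)|\le1,\\
 |h(P,Q)|^m>|g(P,Q)|>\varepsilon,\qquad|h(P,Q)|>\varepsilon B^n.
\end{gathered}
\end{equation}
These inequalities are open for the Gauss norm and hold for $(P^0,Q^0)$. Truncating $(P^0,Q^0)$ in high degree and taking $b$ small, we find a solution with coefficients in $L'$.

\emph{Step 3: specialization.} Once the degrees are fixed, \eqref{conditions} is a quantifier free condition on finitely many coefficients, in the language of valued fields with parameters in $k_1$. By Robinson's theorem there is a solution $(P,Q)$ with coefficients in $k_1$. Apply ($*$) to it in the completion $E$ of $k_1(T,S)$. We obtain a point $(P,Q')\in Y(E)$. The determinants occurring in $h$ have norm at most $B^n$, so \eqref{conditions} gives
\[
 |f_j(P,Q')|\le1,\qquad|h(P,Q')|^m>|g(P,Q')|.
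\]
As $b\ne0$, the $P_i$ are algebraically independent over $k$. Hence $(P,Q')$ defines an embedding $k(Y)\hookrightarrow E$. Let $w$ be the induced valuation. The derivations $\partial/\partial T_j$ of $E$ are bounded by one, and $\omega$ takes the value $h(P,Q')$ on them. By \eqref{pairing} we get $\|\omega\|_w^m>|g|_w$. In particular, $w$ is nontrivial.

\emph{Step 4: $w$ is divisorial.} Put $\iota=1$ if $k=k^+$ and $\iota=0$ otherwise. The element $Q'$ is algebraic over $k(P)$. So $E_0=k_1(T,S,Q')$ has transcendence degree $n+d+\iota$ over $k$, and its residue field has transcendence degree $n+d$ over that of $k^+$. The residue extension of $E_0/k(Y)$ has transcendence degree at most $\trdeg(E_0/k(Y))=n+\iota$. Therefore the residue field of $w$ has transcendence degree at least $d-\iota$. Equality holds by Abhyankar's inequality.
\end{proof}

\begin{remark}
Let $k=k^+$ and let $(X,\Delta)$ be a normal pair such that $m(K_X+\Delta)$ is generated by $\omega^{\otimes m}/g$, with $\omega$ a rational form of top degree. On divisorial valuations the function $A(v)=\frac1m\log|g|_v-\log\|\omega\|_v$ is the log discrepancy. By Proposition~\ref{approx}, a log canonical pair has $A(v)\ge0$ for every real valuation $v$ centered on $X$, in any characteristic.
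\end{remark}

\section{The Cartier operator on valuation rings}\label{sec:cartier}

In this section $k=k^+$ has characteristic $p>0$, and $K\supseteq k$ is a field with $[K:K^p]=p^d<\infty$. Let $V$ be a valuation ring of $K$ of any rank. We write $Z\subseteq\Omega^n_K$ for the closed forms and $C\colon Z\to\Omega^n_K$ for the Cartier operator.

The first lemma is a variant of an approximation result of Gabber (see the appendix of \cite{KST21}). We include a proof.

\begin{lemma}\label{pbasis}
Assume that $V$ is henselian and let $\Sigma\subset K$ be finite. There is a $p$-basis $t_1,\dots,t_d$ of $K$ such that for each $f\in\Sigma$ the expansion $f=\sum_{0\le\alpha_i<p}c_\alpha^pt^\alpha$ satisfies $|c_\alpha^pt^\alpha|\le|f|$ for all $\alpha$.
\end{lemma}

\begin{proof}
We descend along a chain of extensions of degree $p$ from $K$ to $K^p$, at each step replacing $\Sigma$ with the set of coefficients obtained so far. It thus suffices to treat one step $K=K'(u)$, and to find a generator $t$ such that each $f\in\Sigma$ is of the form $\sum_{j<p}c_jt^j$ with $c_j\in K'$ and $|c_jt^j|\le|f|$. Note that $K'$ is henselian.

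Write $f=F_f(u)$ with $F_f\in K'[X]$ of degree less than $p$. We may assume $f\neq0$. Let $\zeta$ be a root of $F_f$. The $K'$-automorphisms of an algebraic closure fix $u$ and preserve the valuation, so all conjugates of $\zeta$ have the same distance from $u$. There are fewer than $p$ of them. Their mean $c\in K'$ therefore satisfies $|u-c|\le|u-\zeta|$. Taking the mean closest to $u$, we obtain one $c$ for which this holds for all roots of all $F_f$. Put $t=u-c$. Then $|t|$ and $|c-\zeta|$ are at most $|u-\zeta|$. Multiplying out $f=\gamma\prod_\zeta(t+(c-\zeta))$, where $\gamma$ is the leading coefficient of $F_f$, gives the assertion.
\end{proof}

\begin{lemma}\label{preserves}
We have $C(Z\cap\Lambda^n_V)\subseteq\Lambda^n_V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{tame} we may assume that $V$ is henselian. Write a given closed form as $\omega=\sum_jf_{j0}\,df_{j1}\wedge\dots\wedge df_{jn}$ with $f_{j0}\cdots f_{jn}\in V$, and apply Lemma~\ref{pbasis} to the $f_{ji}$. The function $N(\sum c_\alpha^pt^\alpha)=\max|c_\alpha^pt^\alpha|$ is ultrametric and submultiplicative, and it is not increased by $t_i\,\partial/\partial t_i$. Consequently
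\[
 \omega=\sum_{J,\alpha}c_{J,\alpha}^p\,t^\alpha\dlog t_J\qquad\text{with }|c_{J,\alpha}^pt^\alpha|\le1.
\]
Then $C\omega=\sum_Jc_{J,0}\dlog t_J$ lies in $\Lambda^n_V$.
\end{proof}

For a discrete valuation the next result amounts to the fact that $C$ divides pole orders by $p$, as used in \cite{Kaw}. In general that argument only shows that the poles are killed by a prime ideal. We dispose of them by producing a fixed point of $C$.

\begin{proposition}\label{stable}
Let $M\subseteq\Omega^n_K$ be a subset that generates a finite $V$-module and satisfies $M\subseteq C(M\cap Z)$. Then $M\subseteq\Lambda^n_V$.
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda^n_V$ and suppose that $\fc=\{b\in V:bM\subseteq\Lambda\}$ is a proper ideal. If $b^p\in\fc$, then $bM\subseteq C(b^pM\cap Z)\subseteq\Lambda$ by Lemma~\ref{preserves}. So $\fc$ is radical, hence prime. As $VM$ is finitely generated, $M$ is not contained in $\Lambda^n_{V_\fc}=V_\fc\Lambda$. We replace $V$ with the strict henselization of $V_\fc$, using Lemma~\ref{tame}. Now the maximal ideal of $V$ kills
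\[
 Q=(VM+\Lambda)/\Lambda\ne0.
\]
Thus $Q$ is a finite dimensional vector space over the separably closed residue field $\kappa$.

Choose $\omega_1,\dots,\omega_r\in M$ giving a basis of $Q$, and closed forms $\omega_j'\in M$ with $C\omega_j'=\omega_j$. Define a $p$-linear map $\sigma\colon Q\to Q$ by
\[
 \sigma\Bigl(\sum_j x_j\omega_j\Bigr)=\sum_j x_j^p\omega_j'\qquad(x_j\in V).
\]
It is injective by Lemma~\ref{preserves}. The spans of the sets $\sigma^e(Q)$ are therefore nonzero. They decrease to a subspace $Q'\ne0$ that is spanned by $\sigma(Q')$. The matrix $A$ of $\sigma|_{Q'}$ is invertible, so $x=Ax^{(p)}$ defines a finite \'etale $\kappa$-scheme of degree $p^{\dim Q'}$. Hence $\sigma$ has a nonzero fixed vector $\sum x_j\omega_j$. The closed form $\xi=\sum x_j^p\omega_j'$ then satisfies
\[
 \xi\notin\Lambda,\qquad C\xi-\xi\in\Lambda.
\]
Write $C\xi-\xi=\sum b_i\lambda_i$ with $b_i\in V$ and symbols $\lambda_i$. Since $V$ is strictly henselian, we can solve $z_i-z_i^p=b_i$ in $V$. The closed form $\xi-\sum z_i^p\lambda_i$ is fixed by $C$. By Kato's theorem, a closed form over a field that is fixed by $C$ is a sum of symbols (\cite{BK86}, Theorem~2.1). It follows that $\xi\in\Lambda$, a contradiction.
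\end{proof}

\section{Differentials on arbitrary pairs}\label{sec:pairs}

\subsection{Setup}

Let $(Y,\bar Y)$, $\fa$ and $\cI$ be as in the introduction. The space $\cY=\Spa(Y,\bar Y)$ is quasi-compact. Its points are the pairs $x=(y,V)$ of a point $y\in Y$ and a valuation ring $V$ of $k(y)$ with a center on $\bar Y$. The stalk of $\cO_\cY$ at $x$ is $A=\cO_{Y,y}$, and that of $\cO_\cY^+$ is the preimage $A^+\subseteq A$ of $V$. We have $\Omega^n(\cY)=\Omega^n(Y)$. By \cite{Hub}, Proposition~7.11, $\Omega^{n,+}$ is the subsheaf of $\Omega^n$ whose stalk at $x$ is generated over $A^+$ by the wedge products of forms $da$ with $a\in A^+$ and $\dlog u$ with $u\in A^\times$.

We call $x$ \emph{real} if $V$ has rank at most one, and then put $\|\omega\|_x=\|\omega(y)\|$. The inequalities below do not depend on the normalization of the real valuation. We call $x$ \emph{divisorial} if $y$ is the generic point and $V$ is divisorial.

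\begin{definition}
The module $\Omega^{n,\dv}(Y,\bar Y)$ consists of the forms $\omega\in\Omega^n(Y)$ that lie in $\Lambda^n_W$ for all divisorial points $(y,W)$ of $\cY$.
\end{definition}

\begin{lemma}\label{models}
Let $k=k^+$. Then
\[
 \Omega^{n,\dv}(Y,\bar Y)=\bigcap_{\bar Y'}H^0\bigl(\bar Y',\Omega^{[n]}_{\bar Y'}(\log D')\bigr).
\]
Here $\bar Y'\to\bar Y$ runs through the normal modifications that are isomorphisms over $Y$, and $D'$ is the divisorial part of $\bar Y'\setminus Y$. If $\bar Y$ is proper, the intersection equals one of its terms.
\end{lemma}

\begin{proof}
A section of the reflexive sheaf $\Omega^{[n]}_{\bar Y'}(\log D')$ is a form on $Y$ that is logarithmic at the generic points of $D'$. Divisorial valuations centered on $Y$ impose no condition. Each of the others appears on some $\bar Y'$, by repeatedly blowing up its center (\cite{KM98}, Lemma~2.45) and normalizing. The terms form a filtered decreasing family. They are finite dimensional if $\bar Y$ is proper.
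\end{proof}

\begin{lemma}\label{stalk}
Let $x=(y,V)$ and $\fp=\sqrt{\fa V}$. The stalks $\Omega^{n,+}_x$ and $(\cI\Omega^{n,+})_x$ are the preimages of $\Lambda^n_V$ and $\fp\Lambda^n_V$ under $\Omega^n_A\to\Omega^n_{k(y)}$.
\end{lemma}

\begin{proof}
Let $\fm$ be the maximal ideal of $A$. The ideal $\fa A^+$ contains a unit of $A$, and hence contains $\fm$. So $\cI_x$ is the preimage of $\fp$, and the two stalks surject onto the indicated modules. The kernel of $\Omega^n_A\to\Omega^n_{k(y)}$ is $\fm\Omega^n_A+d\fm\wedge\Omega^{n-1}_A$. It lies in $\Omega^{n,+}_x$, because $A$ is a localization of $A^+$, $\fm\subseteq A^+$, and
\[
 u^{-1}da=d(a/u)+(a/u)\dlog u\qquad(a\in\fm,\ u\in A^\times).
\]
Being an $A$-module, the kernel even lies in $\fa\,\Omega^{n,+}_x$.
\end{proof}

The next lemma reduces points of higher rank to real points.

\begin{lemma}\label{rank}
Let $\omega\in\Omega^n(Y)$, $x=(y,V)$ and $\fp=\sqrt{\fa V}$. If $\fp=V$, then $\omega(y)\in\Lambda^n_V$. Otherwise there is a real point $x'\in\cY$ with $|\fa|_{x'}<1$ such that
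\[
 \|\omega\|_{x'}\le1\ \Rightarrow\ \fp\,\omega(y)\subseteq\Lambda^n_V,\qquad
 \|\omega\|_{x'}<1\ \Rightarrow\ \omega(y)\in\fp\Lambda^n_V.
\]
\end{lemma}

\begin{proof}
If $\fp=V$, the center of $V$ lies in $Y$, where $\omega$ is regular. Otherwise write $\fa V=aV$ and put $\fq=\bigcap_ja^jV$. Then $V_\fp/\fq$ is a valuation ring of rank one. Since $a$ is invertible in $V_\fq$, the center $y'$ of $V_\fq$ lies in $Y$. Restricting $V_\fp/\fq$ to $k(y')$ defines $x'$, and $|\fa|_{x'}<1$.

For $\tau>\|\omega\|_{x'}$, write $\omega(y')=\sum_j\bar f_{j0}\dlog\bar f_{j1}\wedge\dots\wedge\dlog\bar f_{jn}$ with $|\bar f_{j0}|_{x'}<\tau$. Lift the $\bar f_{ji}$ to elements $f_{ji}\in\cO_{Y,y'}$. The lifted sum differs from $\omega$ by a sum of forms $g_0\,dg_1\wedge\dots\wedge dg_n$ with all $g_i$ in $\cO_{Y,y'}$ and one of them in the maximal ideal. The product $g_0\cdots g_n$ maps to $\fq V_\fq=\fq$. Hence
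\[
 \omega(y)\in\sum_jf_{j0}(y)\Lambda^n_V+\fq\Lambda^n_V.
\]
The elements of $V_\fq$ of real value less than one form the ideal $\fp V_\fp=\fp$. For the second implication we take $\tau=1$. For the first, given $c\in\fp$, we take $\tau>1$ so small that $\tau$ times the real value of $c$ is less than one.
\end{proof}

\subsection{The comparison theorems}

\begin{proposition}\label{maximum}
Let $\omega\in\Omega^n(Y)$ and $s\in\mathbb Q$. If $\|\omega\|_x\le|\fa|_x^s$ holds at all divisorial points of $\cY$, it holds at all real points.
\end{proposition}

\begin{proof}
Write $s=l/m$ with $m\ge1$, and suppose that the inequality fails at a real point $x=(y,V)$. Choose an affine open $\Spec R\subseteq\bar Y$ containing the center of $V$, and generators $a_1,\dots,a_r\in R$ of $\fa$ with $|a_1|_x=|\fa|_x$. Then $a_1\in\cO_{Y,y}^\times$. We apply Proposition~\ref{approx} with $g=a_1^l$. For the $f_j$ we take the fractions $a_i/a_1$ together with generators of the $k^+$-algebra $R$. The resulting divisorial valuation $w$ is centered on $\Spec R$ and satisfies $|\fa|_w=|a_1|_w$. So $\|\omega\|_w>|\fa|_w^s$, contrary to the assumption.
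\end{proof}

\begin{theorem}\label{main}
For every pair $(Y,\bar Y)$ the following hold.
\begin{enumerate}
\item $\Omega^{n,\dv}(Y,\bar Y)=\{\omega\in\Omega^n(Y):\|\omega\|_x\le1\text{ for all real }x\in\cY\}$.
\item $\Omega^{n,+}(\cY)\subseteq\Omega^{n,\dv}(Y,\bar Y)$, and $\cI\omega\subseteq\Omega^{n,+}$ for all $\omega\in\Omega^{n,\dv}(Y,\bar Y)$.
\item A form $\omega\in\Omega^n(Y)$ lies in $(\cI\Omega^{n,+})(\cY)$ if and only if there is $s>0$ with $\|\omega\|_w\le|\fa|_w^s$ for all divisorial $w\in\cY$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) follows from Lemma~\ref{free} and Proposition~\ref{maximum} with $s=0$. The first inclusion in (ii) follows from Lemma~\ref{stalk}. The second can be checked on stalks, where it follows from (i) and Lemmas~\ref{stalk} and~\ref{rank}.

Suppose that $\omega$ satisfies the estimate in (iii). As $|\fa|\le1$, we may decrease $s$ and assume that it is rational. By Proposition~\ref{maximum} we have $\|\omega\|_{x'}<1$ at each real point with $|\fa|_{x'}<1$. Lemmas~\ref{stalk} and~\ref{rank} show that $\omega$ is a section of $\cI\Omega^{n,+}$. Conversely, such a section is locally a finite sum $\sum c_i\omega_i$ with $\omega_i\in\Omega^{n,+}$ and $c_i^N\in\fa\cO^+_\cY$. By quasi-compactness one $N$ works on all of $\cY$, and we can take $s=1/N$.
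\end{proof}

\begin{theorem}\label{exact}
Let $k=k^+$ have characteristic $p>0$, let $\bar Y$ be normal, and let $D$ be the divisorial part of $\bar Y\setminus Y$.
\begin{enumerate}
\item Let $\omega_0$ be a global section of $\Omega^{[n]}_{\bar Y}(\log D)$. Suppose that over each member of an affine open covering of $\bar Y$ this sheaf has closed sections $\omega_1,\omega_2,\dots$ with $C\omega_{e+1}=\omega_e$ for all $e\ge0$. Then $\omega_0\in\Omega^{n,+}(\cY)$.
\item If $C$ maps the closed forms in $\Omega^{[n]}_{\bar Y}(\log D)$ onto this sheaf, then
\[
 \Omega^{n,+}(\cY)=\Omega^{n,\dv}(Y,\bar Y)=H^0\bigl(\bar Y,\Omega^{[n]}_{\bar Y}(\log D)\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $(y,V)\in\cY$ and let $\Spec R$ be a member of the covering that contains the center of $V$. By coherence the $\omega_e$ generate a finite $R$-module. Hence $M=\{\omega_e(y):e\ge0\}$ generates a finite $V$-module. Since $Y$ is smooth, the restriction $\Omega^n_{Y,y}\to\Omega^n_{k(y)}$ commutes with $C$. So $M\subseteq C(M\cap Z)$, and $\omega_0(y)\in\Lambda^n_V$ by Proposition~\ref{stable}. We conclude with Lemma~\ref{stalk}.

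(ii) The inclusions from left to right follow from Lemmas~\ref{stalk} and~\ref{models}. The closed forms are a coherent subsheaf of the Frobenius pushforward of $\Omega^{[n]}_{\bar Y}(\log D)$, on which $C$ is linear. So $C$ is surjective on sections over affine opens, and (i) applies to every global section.
\end{proof}

\begin{example}
The hypothesis of Theorem~\ref{exact}~(ii) holds in the following cases.
\begin{enumerate}
\item The pair $(Y,\bar Y)$ is log smooth. Here $\Omega^{n,\log}$ is locally free and thus equals $\Omega^{[n]}_{\bar Y}(\log D)$. \'Etale locally it is generated by symbols $\lambda$, and $C(f^p\lambda)=f\lambda$. This recovers \eqref{hubner} in characteristic $p$.
\item The pair $(\bar Y,D)$ is locally $F$-liftable, that is, it lifts locally to $W_2(k)$ together with its Frobenius (\cite{Kaw}, \S~3.2). With $D=0$ this includes good quotients of smooth varieties by reduced linearly reductive groups, and quotient singularities by finite linearly reductive group schemes (\cite{Kaw}, \S~2).
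\item The variety $\bar Y$ is strongly $F$-regular, $D=0$ and $n=1$ (\cite{KS}, Theorem~3.2).
\end{enumerate}
This completes the proof of Theorem~\ref{introB}.
\end{example}

\begin{remark}\label{gap}
Let $k=k^+$. Neither $\Omega^{n,+}(\cY)$ nor $\Omega^{n,\dv}(Y,\bar Y)$ changes when $\bar Y$ is modified outside $Y$. So the two agree as soon as one such modification is log smooth or satisfies the hypothesis of Theorem~\ref{exact}~(ii). In general we cannot exclude that a form in $\Omega^{n,\dv}(Y,\bar Y)$ has seminorm exactly one at a real point, with the defining infimum not attained. The polydisc of Proposition~\ref{integrate} is open, and shrinking it to a closed one in Corollary~\ref{disc} costs the factor $|\lambda|^n<1$. This is why Proposition~\ref{approx} transfers only strict inequalities.
\end{remark}

\end{document}
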